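\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=2.2cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{indentfirst}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\qedsymbol}{$\bullet$}
\newcommand{\wt}{\widetilde}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ZZ}{\mathbf{Z}}

\title{Covering Supermodular Functions by Simple Bigraphs:\\
An Elementary Proof of the B\'erczi--Frank Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
B\'erczi and Frank determined when a positively intersecting supermodular function can be covered by a simple bipartite graph whose degrees and number of edges lie between given bounds. Their proof has three ingredients: the arc-covering theorem of Frank and Jord\'an, an uncrossing procedure for subpartitions, and the theory of generalized polymatroids. We give a short proof of the full theorem that needs none of them and relies on no other result. The graph is built by lowering a vector greedily, and its degrees are then corrected by moving single edges. The supermodular inequality is applied in three places, each time to one pair of sets.
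\end{abstract}

\section{Introduction}

Several properties of a bipartite graph (bigraph) $G=(S,T;E)$ amount to saying that each subset $Y$ of $T$ has at least $p(Y)$ neighbours, for a suitable supermodular function $p$. Hall's condition is the first example. Edmonds' condition on the root-sets of disjoint branchings is another. B\'erczi and Frank \cite{BF1} characterized the existence of a simple bigraph with such a property under lower and upper bounds on all degrees and on the number of edges. From this they obtained a theorem on disjoint branchings of prescribed sizes and a degree-constrained form of Ryser's maximum term rank formula. Hoppenot, Martin, and Szigeti \cite{HMS} later applied the characterization to packing hyperbranchings.

The proof in \cite{BF1} has three stages. Exact degree-specifications are treated by applying the supermodular arc-covering theorem of Frank and Jord\'an \cite{FJ} and analysing an optimal dual family. Next, a set-function on $S\cup T$ that describes the realizable degree-vectors is shown to be submodular. This takes eight auxiliary claims on the uncrossing of two subpartitions. Finally, the bounds are brought in through intersection and projection theorems for generalized polymatroids.

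The later approaches known to us use tools of the same kind. The matroidal extension of the degree-specified case in \cite{BF2} rests again on the Frank--Jord\'an theorem. Gao and Yang \cite{GY} obtained the theorem on branchings of prescribed sizes from more general results on completing arborescences, which they also carried over to bigraphs and supermodular functions. Their treatment of upper bounds develops further the uncrossing of subpartitions from \cite{BF1}.

Our aim is to show that this machinery can be avoided. Take the degree-vector prescribed on $T$ and lower it as far as possible so that it still covers $p-1$, then so that it still covers $p-2$, and so on. Join the $j$-th node of $S$ to the nodes of $T$ lowered in round $j$. The main observation (Lemma \ref{chain}) is that this bigraph covers $p$, whatever choices were made. Its degrees on $S$ can then be evened out one edge at a time (Lemma \ref{move}). These two facts prove the degree-specified theorem (Theorem \ref{spec}) in Section \ref{sec.spec}. In Section \ref{sec.bounds}, the same lowering procedure tells us which degrees to prescribe when only bounds are given. This yields the theorem of B\'erczi and Frank in its most general form (Theorem \ref{main}).

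Several ideas come from earlier work. The plan of starting with an extreme bigraph and then moving edges is that of Krause's proof \cite{Krause} of the Gale--Ryser theorem. Lemma \ref{minmax} is a standard fact on intersecting supermodular functions (see \cite{FT,Frank-book}), and we include its usual proof. Lemma \ref{move} is a relative of Schrijver's recolouring of two colour classes \cite{Sch85} and of his root-exchange lemma for two branchings \cite{Sch00}. The sizes of two branchings are also balanced in \cite{GY}. Supermodular colourings were constructed one colour class at a time by Tardos \cite{Tardos} and by Yokoi \cite{Yokoi}. The ingredients that we have not seen elsewhere are Lemmas \ref{chain} and \ref{chooseT}.

\subsection{Terminology and notation}

Throughout, $S$ and $T$ are disjoint non-empty finite sets, $V:=S\cup T$, and $k:=|S|$. All vectors and set-functions are integer-valued, and set-functions vanish on the empty set. Vectors are compared coordinatewise. The restrictions of a vector $m$ on $V$ are denoted by $m_S$ and $m_T$. A {\bf subpartition} of a set is a possibly empty family of pairwise disjoint non-empty subsets. As in \cite{BF1}, we write $\wt x(Y):=\sum_{t\in Y}x(t)$ for a vector $x$ and $\wt p(\cT):=\sum_{Z\in\cT}p(Z)$ for a set-function $p$.

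In a bigraph $G=(S,T;E)$, the set of neighbours of a node or node-set $Y$ is $\Gamma_G(Y)$, and the degree of a node $v$ is $d_G(v)$. We say that $G$ {\bf fits} a vector $m$ if $d_G(v)=m(v)$ wherever $m$ is defined. It {\bf covers} a set-function $p$ on $T$ if $|\Gamma_G(Y)|\geq p(Y)$ for all $Y\subseteq T$.

A set-function $p$ on $T$ is {\bf positively intersecting supermodular} if
\begin{equation}\label{super}
p(Y)+p(Z)\leq p(Y\cap Z)+p(Y\cup Z)
\end{equation}
whenever $Y\cap Z\neq\emptyset$, $p(Y)>0$, and $p(Z)>0$. It is {\bf fully supermodular} if \eqref{super} holds for all pairs, and {\bf monotone non-decreasing} if $p(Y)\leq p(Z)$ whenever $\emptyset\neq Y\subseteq Z$. From now on, $p$ denotes an arbitrary positively intersecting supermodular function on $T$.

\section{Background: covering supermodular functions with vectors}

Let $j\geq 0$ be an integer. A vector $x:T\to\ZZ_+$ is a {\bf $j$-cover} of $p$ if
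\[
\wt x(Y)+j\geq p(Y)\quad\text{for every } Y\subseteq T.
\]
A set $Y$ is {\bf tight} if equality holds here and $\wt x(Y)>0$. Thus $p$ is positive on tight sets. A $j$-cover $x$ is {\bf minimal} if there is no other $j$-cover $x'\leq x$. In a minimal $j$-cover, every $t$ with $x(t)>0$ lies in a tight set, since otherwise $x(t)$ could be lowered by one.

Every $(j-1)$-cover is also a $j$-cover, so it can be lowered to a minimal $j$-cover. Hence each minimal $0$-cover $x_0$ starts a sequence
\[
x_0\geq x_1\geq\dots\geq x_k
\]
in which $x_j$ is a minimal $j$-cover of $p$ for every $j$. We call such a sequence a {\bf chain} of $p$.

For $z:T\to\ZZ$, let $p_z$ arise from $p$ by replacing the value on each singleton $\{t\}$ with $\max\{p(\{t\}),z(t)\}$. If two sets intersect and neither includes the other, then neither is a singleton. Therefore $p_z$ is also positively intersecting supermodular. Clearly,
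\begin{equation}\label{lift}
x \text{ is a $j$-cover of } p_z \iff x \text{ is a $j$-cover of } p \text{ and } x(t)\geq z(t)-j \text{ for every } t\in T.
\end{equation}
Define
\begin{equation}\label{tau}
\tau_z(j):=\max\bigl\{\wt z(Y)+\wt p(\cT)-j(|Y|+|\cT|):\ Y\subseteq T,\ \cT \text{ a subpartition of } T-Y\bigr\}.
\end{equation}
By taking $\cT=\emptyset$ with $Y=\emptyset$ or $Y=T$, we see that $\tau_z(j)\geq 0$ and $\tau_z(0)\geq\wt z(T)$.

\begin{lemma}\label{minmax}
{\bf (A)} Every $j$-cover $x$ of $p_z$ satisfies $\wt x(T)\geq\tau_z(j)$, with equality if $x$ is minimal.

\noindent{\bf (B)} If $\tau_z(0)\leq\wt z(T)$, then $z$ is a minimal $0$-cover of $p_z$.
\end{lemma}

\begin{proof}
{\bf (A)} For $Y$ and $\cT$ as in \eqref{tau}, add the inequalities $x(t)\geq z(t)-j$ $(t\in Y)$ and $\wt x(Z)\geq p(Z)-j$ $(Z\in\cT)$. As $x\geq0$, this gives $\wt x(T)\geq\tau_z(j)$.

Let $x$ be minimal. If two tight sets $Z$ and $Z'$ intersect, then
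\[
p_z(Z\cup Z')\geq p_z(Z)+p_z(Z')-p_z(Z\cap Z')\geq \wt x(Z)+\wt x(Z')-\wt x(Z\cap Z')+j=\wt x(Z\cup Z')+j,
\]
so their union is tight. Hence the maximal tight sets are disjoint, and $x$ is zero outside them. Those on which $p_z$ differs from $p$ are singletons $\{t\}$ with $p_z(\{t\})=z(t)$. Let $Y$ be the union of these singletons, and let $\cT$ consist of the other maximal tight sets. Then $\wt x(T)=\wt z(Y)+\wt p(\cT)-j(|Y|+|\cT|)\leq\tau_z(j)$.

{\bf (B)} A minimal $0$-cover $x$ of $p_z$ satisfies $x\geq z$ and $\wt x(T)=\tau_z(0)\leq\wt z(T)$. Hence $x=z$.
\end{proof}

\section{Covering by degree-specified simple bigraphs}\label{sec.spec}

We first construct a bigraph that covers $p$ and has the right degrees on $T$. Then we show how to alter its degrees on $S$.

\subsection{The bigraph of a chain}

\begin{lemma}\label{chain}
Let $S=\{s_1,\dots,s_k\}$, and let $x_0\geq\dots\geq x_k$ be a chain of $p$ with $x_k=0$. Let $G$ be the simple bigraph in which $s_jt$ is an edge precisely if $x_{j-1}(t)>x_j(t)$. Then $G$ covers $p$, and each $t\in T$ has exactly $x_j(t)$ neighbours in $\{s_{j+1},\dots,s_k\}$ for $j=0,\dots,k$.
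\end{lemma}

\begin{proof}
If $x_{j-1}(t)>0$, then $t$ lies in a set $Z$ that is tight for $x_{j-1}$, and $\wt x_j(Z)\geq p(Z)-j=\wt x_{j-1}(Z)-1$. Thus $x_{j-1}-x_j$ is a $(0,1)$-vector, and the second statement follows.

Let $\Gamma_j(Y):=\Gamma_G(Y)\cap\{s_{j+1},\dots,s_k\}$. We prove by downward induction on $j$ that
\begin{equation}\label{ind}
|\Gamma_j(Y)|+j\geq p(Y)\quad\text{for every } Y\subseteq T.
\end{equation}
For $j=0$, this says that $G$ covers $p$. For $j=k$, it holds because $x_k=0$ is a $k$-cover.

Suppose that \eqref{ind} holds for some $j\geq1$, but a set $Y$ violates it for $j-1$. Then $p(Y)=|\Gamma_j(Y)|+j>0$, and $s_j$ has no neighbour in $Y$. The latter means that $x_{j-1}$ and $x_j$ agree on $Y$, so
\[
\wt x_j(Y)=\wt x_{j-1}(Y)\geq p(Y)-j+1>0.
\]
Therefore $Y$ intersects a set $Z$ that is tight for $x_j$. We estimate $p(Y\cup Z)$ by \eqref{ind} and the second statement, and $p(Y\cap Z)$ by the fact that $x_{j-1}$ is a $(j-1)$-cover:
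\begin{align*}
p(Y\cup Z)&\leq|\Gamma_j(Y\cup Z)|+j\leq|\Gamma_j(Y)|+\wt x_j(Z-Y)+j=p(Y)+\wt x_j(Z-Y),\\
p(Y\cap Z)&\leq\wt x_{j-1}(Y\cap Z)+j-1=\wt x_j(Y\cap Z)+j-1.
\end{align*}
The right-hand sides add up to $p(Y)+\wt x_j(Z)+j-1=p(Y)+p(Z)-1$, contradicting \eqref{super}.
\end{proof}

\subsection{Moving an edge}

\begin{lemma}\label{move}
Let $G$ be a simple bigraph covering $p$, and let $s,s'\in S$ be nodes with $d_G(s)>d_G(s')$. Then some edge $st$ can be replaced by $s't$ so that the bigraph remains simple and still covers $p$.
\end{lemma}

\begin{proof}
Let $A:=\Gamma_G(s)-\Gamma_G(s')$ and $B:=\Gamma_G(s')-\Gamma_G(s)$, so that $|A|>|B|$. Suppose that, for each $t\in A$, replacing $st$ by $s't$ leaves some set $Y_t$ with fewer than $p(Y_t)$ neighbours. Such a set loses the neighbour $s$, had the neighbour $s'$ already, and had no neighbour to spare. That is,
\[
Y_t\cap\Gamma_G(s)=\{t\},\qquad Y_t\cap B\neq\emptyset,\qquad p(Y_t)=|\Gamma_G(Y_t)|>0.
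\]
Since $|A|>|B|$, there are distinct $t,u\in A$ for which $Y_t$ and $Y_u$ intersect. Now $s$ is a neighbour of both $Y_t$ and $Y_u$ but not of $Y_t\cap Y_u$. So $\Gamma_G(Y_t\cap Y_u)$ is a proper subset of $\Gamma_G(Y_t)\cap\Gamma_G(Y_u)$, and
\begin{align*}
p(Y_t\cap Y_u)+p(Y_t\cup Y_u)&\leq|\Gamma_G(Y_t\cap Y_u)|+|\Gamma_G(Y_t\cup Y_u)|\\
&<|\Gamma_G(Y_t)|+|\Gamma_G(Y_u)|=p(Y_t)+p(Y_u),
\end{align*}
contradicting \eqref{super}.
\end{proof}

\subsection{Prescribing all degrees}

\begin{theorem}[B\'erczi and Frank {\cite[Section 3.2]{BF1}}]\label{spec}
Let $p$ be a positively intersecting supermodular function on $T$, and let $m:V\to\ZZ$ satisfy $\wt m_S(S)=\wt m_T(T)=\gamma$. Some simple bigraph covers $p$ and fits $m$ if and only if
\begin{equation}\label{speccond}
\wt m_S(X)+\wt m_T(Y)-|X||Y|+\wt p(\cT)-|\cT||X|\leq\gamma
\end{equation}
for all $X\subseteq S$, $Y\subseteq T$, and all subpartitions $\cT$ of $T-Y$. Equivalently,
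\begin{equation}\label{spectau}
\tau_{m_T}(|X|)\leq\wt m_S(S-X)\quad\text{for every } X\subseteq S.
\end{equation}
\end{theorem}

\begin{proof}
The two conditions are equivalent by \eqref{tau}.

Necessity. Given the bigraph and $X\subseteq S$, let $x(t)$ be the number of neighbours of $t$ in $S-X$. By \eqref{lift}, $x$ is an $|X|$-cover of $p_{m_T}$. As $\wt x(T)=\wt m_S(S-X)$, Lemma \ref{minmax}(A) gives \eqref{spectau}.

Sufficiency. Number the nodes of $S$ so that $m(s_1)\geq\dots\geq m(s_k)$. By \eqref{spectau} for $X=\emptyset$ and Lemma \ref{minmax}(B), the function $p_{m_T}$ has a chain $m_T=x_0\geq\dots\geq x_k$. By Lemma \ref{minmax}(A) and \eqref{spectau} for $X=\{s_1,\dots,s_j\}$,
\[
\wt x_j(T)=\tau_{m_T}(j)\leq m(s_{j+1})+\dots+m(s_k).
\]
In particular, $x_k=0$. Lemma \ref{chain}, applied to $p_{m_T}\geq p$, provides a simple bigraph $G$ that covers $p$ and fits $m_T$. Exactly $\gamma-\wt x_j(T)$ of its edges are incident to $\{s_1,\dots,s_j\}$, so
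\begin{equation}\label{major}
\sum_{i=1}^j d_G(s_i)\geq\sum_{i=1}^j m(s_i)\quad\text{for } j=1,\dots,k.
\end{equation}

Suppose that $G$ does not fit $m_S$. As $G$ has $\gamma$ edges, there is a smallest index $\ell$ with $d_G(s_\ell)<m(s_\ell)$. By \eqref{major}, some $h<\ell$ has $d_G(s_h)>m(s_h)$. Then $d_G(s_h)>m(s_h)\geq m(s_\ell)>d_G(s_\ell)$, so Lemma \ref{move} allows us to move an edge from $s_h$ to $s_\ell$. The degrees on $T$ do not change. Condition \eqref{major} is also kept: for $j<\ell$ it holds term by term, and for $j\geq\ell$ its left-hand side is unchanged. Each such step decreases $\sum_{s\in S}|d_G(s)-m(s)|$, so we eventually reach a bigraph fitting $m$.
\end{proof}

\begin{remark}
For $p\equiv0$, the chain is given by $x_j(t)=\max\{m_T(t)-j,0\}$, and its bigraph is the Ferrers diagram of $m_T$. In this case Theorem \ref{spec} is the theorem of Gale \cite{Gale} and Ryser \cite{Ryser}, and the proof reduces to that of Krause \cite{Krause}.
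\end{remark}

\section{Bounds on the degrees and on the edge-number}\label{sec.bounds}

Let $f\leq g$ be vectors on $V$. We look for a degree-specification between $f$ and $g$ that satisfies \eqref{spectau}. We shall fix the number $\gamma$ of edges first, then $m_T$, and finally $m_S$. For $j=0,\dots,k$, let
\[
a(j):=\tau_{f_T}(j)\qquad\text{and}\qquad c(j):=\wt g_T(T)-\tau_{g_T}(j).
\]
These numbers have a simple meaning, verified in \eqref{sandwich} below. In any solution, a $j$-element subset of $S$ is avoided by at least $a(j)$ edges and is incident to at most $c(j)$ edges. If there are $\gamma$ edges, at least $\max\{a(j),\gamma-c(j)\}$ of them must therefore avoid the subset. The next lemma finds one vector $m_T$ for which \eqref{spectau} demands no more than this, for all $j$ at once.

\subsection{Choosing the degrees on \texorpdfstring{$T$}{T}}

\begin{lemma}\label{chooseT}
Suppose that $c(0)\geq0$.

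\noindent{\bf (A)} The sum $a(j)+c(j)$ is non-decreasing in $j$.

\noindent{\bf (B)} For every integer $\gamma$ with $a(0)\leq\gamma\leq\wt g_T(T)$, there is a vector $m_T$ with $f_T\leq m_T\leq g_T$ and $\wt m_T(T)=\gamma$ such that
\[
\tau_{m_T}(j)\leq\max\{a(j),\ \gamma-c(j)\}\quad\text{for } j=0,\dots,k.
\]
\end{lemma}

\begin{proof}
By Lemma \ref{minmax}, the function $p_{g_T}$ has a chain $g_T=y_0\geq\dots\geq y_k$, and $c(0)=0$. Call a vector $w\geq0$ {\bf $j$-removable} if $y_j-w$ is a $j$-cover of $p_{f_T}$. Since $p_{f_T}\leq p_{g_T}$, the zero vector is $j$-removable for every $j$.

We show that a $j$-removable vector $w$ is also $(j-1)$-removable, for $j\geq1$. If $w(t)>0$, then $y_j$ remains a $j$-cover of $p$ when $y_j(t)$ is lowered by one. By \eqref{lift} and the minimality of $y_j$, this forces
\[
y_j(t)=g_T(t)-j<y_{j-1}(t).
\]
So on a set $Y$ containing such a node $t$, the sum of $y_{j-1}-w$ exceeds that of $y_j-w$, and is thus at least $p_{f_T}(Y)-j+1$. On any other set, $y_{j-1}-w$ agrees with the $(j-1)$-cover $y_{j-1}$. As $y_{j-1}-w\geq y_j-w\geq0$, the vector $w$ is indeed $(j-1)$-removable.

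Consequently we can choose, one after the other, vectors
\begin{equation}\label{wchain}
0\leq w_k\leq w_{k-1}\leq\dots\leq w_0
\end{equation}
such that $w_j$ is a maximal $j$-removable vector. Then $y_j-w_j$ is a minimal $j$-cover of $p_{f_T}$. By Lemma \ref{minmax}(A), its total is $a(j)$, while the total of $y_j$ is $\wt g_T(T)-c(j)$. Hence $\wt w_j(T)=\wt g_T(T)-c(j)-a(j)$, and (A) follows from \eqref{wchain}.

For (B), note that $0\leq\wt g_T(T)-\gamma\leq\wt w_0(T)$. So there is an integer vector $w$ with $\wt w(T)=\wt g_T(T)-\gamma$ that lies between two consecutive terms of \eqref{wchain}. Let $m_T:=g_T-w$. Then $\wt m_T(T)=\gamma$ and $g_T\geq m_T\geq y_0-w_0\geq f_T$.

Fix $j$. The vectors $y_j-w_j$ and $y_j-w$ are comparable; let $x$ be the larger one. Since $x\geq y_j-w_j$, it is a $j$-cover of $p$. Moreover, $x(t)\geq y_j(t)-w(t)\geq m_T(t)-j$ for every $t\in T$. By \eqref{lift} and Lemma \ref{minmax}(A), we obtain $\tau_{m_T}(j)\leq\wt x(T)=\max\{a(j),\gamma-c(j)\}$.
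\end{proof}

\subsection{Choosing the degrees on \texorpdfstring{$S$}{S}}

On $S$, the familiar choice of the most even vector works.

\begin{lemma}\label{chooseS}
Let $m_T$ be a vector on $T$ with $\wt m_T(T)=\gamma$ for which
\begin{equation}\label{Scond}
\tau_{m_T}(|X|)\leq\min\{\wt g_S(S-X),\ \gamma-\wt f_S(X)\}\quad\text{for every } X\subseteq S.
\end{equation}
Then \eqref{spectau} holds for some $m_S$ with $f_S\leq m_S\leq g_S$ and $\wt m_S(S)=\gamma$.
\end{lemma}

\begin{proof}
As $\tau_{m_T}(k)\geq0$ and $\tau_{m_T}(0)\geq\gamma$, the cases $X=S$ and $X=\emptyset$ of \eqref{Scond} give $\wt f_S(S)\leq\gamma\leq\wt g_S(S)$. Among the vectors $m_S$ with $f_S\leq m_S\leq g_S$ and $\wt m_S(S)=\gamma$, take one minimizing $\sum_{s\in S}m_S(s)^2$.

Fix $Y\subseteq T$ and a subpartition $\cT$ of $T-Y$, and put $q:=|Y|+|\cT|$. We have to show that
\begin{equation}\label{Sgoal}
\wt m_T(Y)+\wt p(\cT)\leq\wt m_S(S-X)+q|X|
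\end{equation}
for every $X\subseteq S$. The right-hand side attains its minimum both at $X_1:=\{s: m_S(s)>q\}$ and at $X_2:=\{s: m_S(s)\geq q\}$, so it is enough to verify \eqref{Sgoal} for one of these two sets.

We have $m_S=f_S$ on $X_1$ or $m_S=g_S$ on $S-X_2$. Otherwise one unit could be moved, within the bounds, from a value above $q$ to a value below $q$, and the sum of squares would decrease. In the first case $\wt m_S(S-X_1)=\gamma-\wt f_S(X_1)$, and in the second $\wt m_S(S-X_2)=\wt g_S(S-X_2)$. For the corresponding set $X_i$, Condition \eqref{Scond} gives $\tau_{m_T}(|X_i|)\leq\wt m_S(S-X_i)$, which implies \eqref{Sgoal}.
\end{proof}

\subsection{The general theorem}

The next statement unites the two theorems in Sections 5.2 and 5.3 of \cite{BF1}, as was done in \cite{HMS}. Their hypothesis $p(Y)\leq|S|$ need not be assumed, since it follows from \eqref{c1} with $X=S$.

\begin{theorem}[B\'erczi and Frank \cite{BF1}]\label{main}
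Let $p$ be a positively intersecting supermodular function on $T$. Let $f\leq g$ be integer bounds on $V$ and let $\alpha\leq\beta$ be integers, where $-\infty$ is allowed in $f$ and $\alpha$, and $+\infty$ is allowed in $g$ and $\beta$. Some simple bigraph $G=(S,T;E)$ covers $p$ and satisfies $f\leq d_G\leq g$ and $\alpha\leq|E|\leq\beta$ if and only if
\begin{align}
\wt f_T(Y)+\wt p(\cT)-|X|(|Y|+|\cT|)&\leq\wt g_S(S-X),\label{c1}\\
\wt f_S(X)+\wt p(\cT)-|X|(|Y|+|\cT|)&\leq\wt g_T(T-Y),\label{c2}\\
\alpha+\wt p(\cT)-|X|(|Y|+|\cT|)&\leq\wt g_S(S-X)+\wt g_T(T-Y),\label{c3}\\
\wt f_S(X)+\wt f_T(Y)+\wt p(\cT)-|X|(|Y|+|\cT|)&\leq\beta\label{c4}
\end{align}
for all $X\subseteq S$, $Y\subseteq T$, and all subpartitions $\cT$ of $T-Y$.
\end{theorem}

\begin{proof}
Replacing $\pm\infty$ by $\pm M$ for a large integer $M$ affects neither the existence of $G$ nor the validity of the conditions. So we may assume that all bounds are finite. By \eqref{tau}, the four conditions say that, for every $X\subseteq S$,
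\begin{align}
a(|X|)&\leq\wt g_S(S-X), & \wt f_S(X)&\leq c(|X|),\label{deg}\\
\alpha&\leq\wt g_S(S-X)+c(|X|), & \wt f_S(X)+a(|X|)&\leq\beta.\label{num}
\end{align}

Necessity. Let $m$ be the degree-vector of a solution, let $X\subseteq S$, and put $j:=|X|$. From $f_T\leq m_T\leq g_T$ and \eqref{tau}, we get $a(j)\leq\tau_{m_T}(j)$ and $\wt m_T(T)-\tau_{m_T}(j)\leq c(j)$. Together with \eqref{spectau}, these imply
\begin{equation}\label{sandwich}
a(j)\leq\wt m_S(S-X)\leq\wt g_S(S-X)\qquad\text{and}\qquad\wt f_S(X)\leq\wt m_S(X)\leq c(j).
\end{equation}
This gives \eqref{deg}. The two middle terms add up to $|E|$, which gives \eqref{num}.

Sufficiency. We begin by finding a suitable number of edges.

\begin{claim}\label{gap}
$\wt f_S(X)+a(|X|)\leq\wt g_S(S-X')+c(|X'|)$ for all $X,X'\subseteq S$.
\end{claim}

\begin{proof}
Let $i:=|X|$ and $j:=|X'|$. If $i\leq j$, then \eqref{deg} and Lemma \ref{chooseT}(A) give
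\[
\wt f_S(X)+a(i)\leq c(i)+a(i)\leq c(j)+a(j)\leq c(j)+\wt g_S(S-X').
\]
(The lemma applies because $c(0)\geq0$ is a case of \eqref{deg}.) If $i>j$, take $W\subseteq X-X'$ with $|W|=i-j$. Then $|X-W|=j$ and $|X'\cup W|=i$, so \eqref{deg} gives
\[
\wt f_S(X-W)\leq c(j)\qquad\text{and}\qquad a(i)\leq\wt g_S(S-X')-\wt g_S(W).
\]
Adding these to $\wt f_S(W)\leq\wt g_S(W)$ proves the claim.
\end{proof}

By Claim \ref{gap}, \eqref{num}, and $\alpha\leq\beta$, there is an integer $\gamma$ with $\alpha\leq\gamma\leq\beta$ such that
\begin{equation}\label{gamma}
\wt f_S(X)+a(|X|)\leq\gamma\leq\wt g_S(S-X)+c(|X|)\quad\text{for every } X\subseteq S.
\end{equation}
The cases $X=\emptyset$ and $X=S$ show that $a(0)\leq\gamma\leq c(k)\leq\wt g_T(T)$. Let $m_T$ be the vector provided by Lemma \ref{chooseT}(B). By \eqref{deg} and \eqref{gamma},
\[
\tau_{m_T}(|X|)\leq\max\{a(|X|),\ \gamma-c(|X|)\}\leq\min\{\wt g_S(S-X),\ \gamma-\wt f_S(X)\}
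\]
for every $X\subseteq S$. Now Lemma \ref{chooseS} provides $m_S$, and Theorem \ref{spec} provides a simple bigraph that covers $p$ and fits $(m_S,m_T)$. Its degrees lie between $f$ and $g$, and it has $\gamma$ edges.
\renewcommand{\qedsymbol}{$\bullet\ \bullet$}
\end{proof}

\subsection{Special cases}

The remaining forms of the theorem in \cite{BF1} follow at once. With $\alpha=-\infty$ and $\beta=+\infty$, Conditions \eqref{c1} and \eqref{c2} characterize the degree-constrained problem. When these two hold, \eqref{c3} alone governs the lower bound on $|E|$, and \eqref{c4} alone governs the upper bound. We finish with the simplified conditions and with the case when degrees are prescribed only on $S$.

\begin{corollary}[\cite{BF1}]
If $p$ is fully supermodular, then only subpartitions with $|\cT|\leq1$ are needed in Theorems \ref{spec} and \ref{main}. If $p$ is also monotone non-decreasing, then only $\cT=\emptyset$ and, for $Y\neq T$, $\cT=\{T-Y\}$ are needed.
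\end{corollary}

\begin{proof}
Each condition depends on $\cT$ only through the term $\wt p(\cT)-|X||\cT|$ on its left-hand side. Let $\cT\neq\emptyset$. For a fully supermodular $p$, this term does not decrease when the members of $\cT$ are replaced by their union. For a monotone $p$, it does not decrease when that union is enlarged to $T-Y$.
\end{proof}

\begin{corollary}[{\cite[Section 3.1]{BF1}}]
Let $m_S:S\to\ZZ_+$ satisfy $m_S(s)\leq|T|$ for every $s\in S$. The following are equivalent.

\smallskip
\noindent{\bf (A)} Some simple bigraph covers $p$ and fits $m_S$.

\smallskip
\noindent{\bf (B1)} $\wt p(\cT)\leq\wt m_S(S-X)+|\cT||X|$ for every $X\subseteq S$ and every subpartition $\cT$ of $T$.

\smallskip
\noindent{\bf (B2)} $\wt p(\cT)\leq\sum_{s\in S}\min\{m_S(s),|\cT|\}$ for every subpartition $\cT$ of $T$.
\end{corollary}

\begin{proof}
Apply Theorem \ref{main} with $f_S=g_S=m_S$ and with all other bounds infinite. Conditions \eqref{c3} and \eqref{c4} are void. Condition \eqref{c2} matters only for $Y=T$, where it reads $\wt m_S(X)\leq|X||T|$ and holds by assumption. Condition \eqref{c1} matters only for $Y=\emptyset$, where it is (B1). Minimizing the right-hand side of (B1) over $X$ gives (B2).
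\end{proof}

\begin{remark}
The results of \cite{BF1} on branchings and on term rank can be derived from these statements just as they are there, so they too are independent of the Frank--Jord\'an theorem. The master base-polyhedron of \cite{BF1} is bypassed here, and its submodularity is not reproved. Our argument uses that the nodes of $S$ are interchangeable apart from their degree bounds. We therefore make no claim about the matroidal and augmentation problems of \cite{BF2} and \cite{GY}.
\end{remark}

\end{document}
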